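\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\Ps}{{\mathbf{P}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\A}{{\mathbf{A}}}
\newcommand{\F}{{\mathbf{F}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\sing}{{\mathrm{sing}}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Elliptic $n$-folds of rank zero]{The density of elliptic $n$-folds of rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloosterman proved that the elliptic curves of rank zero over $\F_q(V)$ have density one if $\dim V\geq 3$, and lower density at least $\zeta_V(3)^{-1}$ if $\dim V=2$. We give a short proof, valid in every characteristic, which yields the same bounds for the curves with trivial Mordell--Weil group.
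\end{abstract}
\maketitle

\section{Introduction}\label{secInt}
Order the elliptic curves over $\Q$ by the size of their Weierstrass coefficients. Half of them are expected to have rank 0 and half to have rank 1, and Bhargava and Shankar \cite{BS} proved that rank 0 occurs with positive lower density. The same distribution is expected over the function field of a curve over $\F_q$; see \cite{dJ} for a bound on the average rank when this curve is $\Ps^1$.

Kloosterman \cite{Klo} discovered that the picture changes over the function field of a variety of dimension at least 2. The aim of this note is to give a short proof of his theorem.

We use the following notation throughout. Let $\F_q$ have characteristic $p$, and let $V/\F_q$ be smooth, projective and geometrically irreducible, of dimension $m\geq 2$. Its zeta function is $\zeta_V(s)=\prod_v(1-q^{-s\deg v})^{-1}$, where $v$ runs over the closed points. Choose an ample line bundle $\cL$ with a nonzero section $t$, and put $R_n=H^0(V,\cL^n)$ and $R=\bigoplus_{n\geq0}R_n$. Let
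\[ I=\{4,6\} \mbox{ if } p>3,\qquad I=\{2,4,6\} \mbox{ if } p=3,\qquad I=\{1,3,4,6\} \mbox{ if } p=2.\]
For $k\geq 1$ let $\cP_k$ be the set of tuples $\ba=(a_1,a_2,a_3,a_4,a_6)$ with $a_i\in R_{ik}$, and $a_i=0$ for $i\notin I$. A tuple whose discriminant $\Delta(\ba)$ is nonzero defines an elliptic curve $E_\ba/\F_q(V)$, with Weierstrass coefficients $a_i/t^{ik}$. For $p>3$ this is the curve $y^2=x^3+a_4t^{-4k}x+a_6t^{-6k}$. Call $\ba$ \emph{minimal} if no $u\in R\setminus\F_q$ satisfies $u^i\mid a_i$ for all $i$.

\begin{theorem}\label{mainThm}
Let $\cE_N$ be the set of minimal $\ba\in\bigcup_{k\leq N}\cP_k$ with $\Delta(\ba)\neq0$. Then
\[ \liminf_{N\to\infty}\frac{\#\{\ba\in\cE_N\mid E_\ba(\overline{\F_q}(V))=0\}}{\#\cE_N}\geq\zeta_V(m+1)^{-1}.\]
If $m\geq3$ then the left hand side equals $1$. In particular, both assertions hold for the proportion of $\ba\in\cE_N$ such that $E_\ba(\F_q(V))$ has rank $0$.
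\end{theorem}

The last sentence is \cite[Theorem 1.1]{Klo}, including its versions in characteristic 2 and 3. (Distinct minimal tuples give distinct Weierstrass equations, so it does not matter which of the two we count.)

We keep the plan of \cite{Klo}: a rational point forces the Weierstrass model $W\to V$ to be singular in codimension at most 3, and a sieve bounds how often this happens. In \cite{Klo} the first step uses a Lefschetz theorem for the \'etale cohomology of $W$, a cycle class map on singular varieties, specialization to curves, Mordell--Weil lattices and Grothendieck's factoriality theorem. We need none of these. The singular points of the fibers of $W\to V$ are cut out by two equations. Since $\cL$ is ample and $m\geq2$, these equations have a common zero on the closure of any nonzero rational section. On the other hand, a section can pass through a singular point of a fiber only where $W$ itself is singular.

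The second observation is the standard Riemann--Roch argument behind the group law on a family of cubics, cf.\ \cite[Theorem 2.1.2]{KM}. The locus where a section meets the singular points of the fibers is familiar in F-theory, where it supports charged matter \cite{MP,CKP}. Our point is that ampleness alone prevents it from being empty, and that this suffices for the theorem.

The sieve is Poonen's \cite{Poo}. The three ranges of degrees and the decoupling of derivatives by $p$-th powers are due to him, and they were applied to Weierstrass equations in \cite{Klo}. (See \cite[Appendix A]{Wang} for Poonen's theorem with an ample line bundle.) We shorten this step by keeping $x$ and $y$ as variables and solving for the coefficients instead. This removes the case analysis of \cite{Klo}, and we give the argument in full.

Section~\ref{secMod} contains the geometric step and Section~\ref{secDen} the sieve.

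\section{Sections of the Weierstrass model}\label{secMod}
Fix $\ba\in\cP_k$. Let $x,y$ be the fiber coordinates on the total space of $\cL^{2k}\oplus\cL^{3k}$, and let $W^\circ$ be the hypersurface defined by
\[ F=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6.\]
It is affine over $V$. Adding the point at infinity to each fiber gives the Weierstrass model $\pi:W=W_\ba\to V$, a hypersurface in a $\Ps^2$-bundle. The morphism $\pi$ is flat and projective. Each geometric fiber is an integral plane cubic, which is smooth at infinity and has at most one singular point. The derivatives
\[ F_x=a_1y-3x^2-2a_2x-a_4,\qquad F_y=2y+a_1x+a_3\]
are sections of $\pi^*\cL^{4k}$ and $\pi^*\cL^{3k}$ on $W^\circ$. Their common zero locus $\Gamma\subset W^\circ$ is the set of singular points of the fibers. It contains the singular locus $W_\sing$ of $W$.

In the rest of this section we assume $\Delta(\ba)\neq0$ and extend scalars to $\overline{\F_q}$. Suppose that $P\in E_\ba(\overline{\F_q}(V))$ is nonzero. We regard $P$ as a point of the generic fiber of $\pi$. Its closure $\Sigma$ is a prime divisor on $W$.

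\begin{lemma}\label{lemMeet}
The set $\Sigma\cap\Gamma$ is nonempty, of dimension at least $m-2$.
\end{lemma}

\begin{proof}
Put $(G,H)=(F_y,F_x)$ if $p\neq2$, and $(G,H)=(F_x,F_y)$ if $p=2$. Consider a solution of $F=0$ in a field with a valuation $\nu$ such that $\nu(a_i)\geq0$ for all $i$. If $\nu(x)<0$ or $\nu(y)<0$, then comparing the terms of $F$ gives $2\nu(y)=3\nu(x)<0$. In that case the term $2y$, respectively $-3x^2$, has smaller valuation than the other terms of $G$, so $\nu(G)<0$. Thus
\begin{equation}\label{eqVal}
\nu(G)\geq0\quad\Longrightarrow\quad\nu(x)\geq0\mbox{ and }\nu(y)\geq0.
\end{equation}
By the valuative criterion, $\{G=0\}\subset W^\circ$ is proper over $V$. Being affine over $V$, it is finite over $V$. Hence it is projective, and $\pi^*\cL$ is ample on it.

Now $G(P)$ is a rational section of an ample line bundle on $V$, so it vanishes along some prime divisor $D$. (If $G(P)=0$, take any $D$.) By \eqref{eqVal} the coordinates of $P$ are regular at the generic point of $D$. So $P$ specializes there to a point of $\Sigma\cap\{G=0\}$, whose closure $C$ is a projective variety of dimension $m-1\geq1$. Since $H|_C$ is a section of an ample line bundle, its zero set is nonempty, of dimension at least $m-2$. This set lies in $\Sigma\cap\Gamma$.
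\end{proof}

\begin{lemma}\label{lemSing}
We have $\Sigma\cap\Gamma\subset W_\sing$.
\end{lemma}

\begin{proof}
Let $w\in\Gamma$ be a closed point at which $W$ is smooth, and let $v=\pi(w)$. We show that $w\notin\Sigma$. Since $w$ is the only singular point of the fiber $W_v$, the variety $W$ is smooth along all of $W_v$. After replacing $V$ by an affine neighborhood of $v$ we may assume that $W$ is smooth. Then $\cM=\cO_W(\Sigma)$ is a line bundle. It has degree 1 on the generic fiber, hence on every fiber. The fibers are integral curves with trivial dualizing sheaf, so Riemann--Roch and duality give $h^0=1$ and $h^1=0$ for the restriction of $\cM$ to each of them.

By cohomology and base change \cite[Theorem III.12.11]{Har}, the vanishing of $h^1$ implies that $H^0(W,\cM)\to H^0(W_v,\cM|_{W_v})$ is surjective. Choose $s\in H^0(W,\cM)$ with $s|_{W_v}\neq0$. On the generic fiber every section of $\cO(P)$ vanishes at $P$, because $h^0=1$. Hence $s$ vanishes on $\Sigma$. The zero scheme of $s|_{W_v}$ has length 1. It is therefore a single point whose maximal ideal in the local ring of $W_v$ is principal, that is, a smooth point of $W_v$. So $s(w)\neq0$, and $w\notin\Sigma$.
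\end{proof}

With the convention $\dim\emptyset=-1$, the two lemmas give the following.

\begin{corollary}\label{corMW}
If $\Delta(\ba)\neq0$ and $\dim W_\sing<m-2$, then $E_\ba(\overline{\F_q}(V))=0$.
\end{corollary}

\section{Density of singular models}\label{secDen}
We return to the ground field $\F_q$. Probabilities refer to a uniformly chosen $\ba\in\cP_k$, and we put $r=\lfloor\sqrt k\rfloor$. Fix $c\geq1$ such that $\cL^n$ is very ample for all $n\geq c$. The first lemma is a variant of \cite[Lemma 2.1]{Poo}.

\begin{lemma}\label{lemRes}
Let $Y=\Spec A$ be a finite closed subscheme of $V$, let $j\geq1$ and let $n\geq cj$. Then $R_n\to H^0(Y,\cL^n|_Y)$ has rank at least $\min(j,\dim_{\F_q}A)$.
\end{lemma}

\begin{proof}
We may extend scalars to $\overline{\F_q}$. Write $n=n_1+\dots+n_j$ with all $n_i\geq c$, and trivialize $\cL^{n_i}|_Y$ by a global section without zeros on $Y$. By very ampleness the image $B_i\subset A$ of $R_{n_i}$ generates the algebra $A$, and it contains 1. So $A$ is the only subspace that contains 1 and is stable under multiplication by $B_i$. Hence the subspaces $B_1\subset B_1B_2\subset\dots\subset B_1\cdots B_j$ grow strictly until they reach $A$. The last one lies in the image of $R_n$.
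\end{proof}

Call a closed point $v\in V$ \emph{bad} if $W_\ba$ has a singular point over $v$. Let $U\subset V$ be an open set with a trivialization of $\cL$, by means of which we regard sections as functions, and let $\partial_1,\dots,\partial_m$ be a basis of the vector fields on $U$. Over $U$ the singular locus of $W_\ba$ is the subset of $U\times\A^2$ given by
\begin{equation}\label{eqSing}
F_y=0,\qquad F_x=0,\qquad \partial_1F=\dots=\partial_mF=F=0.
\end{equation}
We will always impose the equations in this order. The first involves neither $a_4$ nor $a_6$, and the second does not involve $a_6$.

Let $Y_v=\Spec\cO_{V,v}/\mathfrak m_v^2$. Restricting a section to $Y_v$ amounts to recording its value and its $m$ derivatives at $v$. These are $m+1$ elements of the residue field $\kappa(v)$.

\begin{lemma}\label{lemLow}
Whether $v$ is bad depends only on the restrictions $a_i|_{Y_v}$, $i\in I$. If these are independent and uniformly distributed, then $v$ is bad with probability $q^{-(m+1)\deg v}$.
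\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eqSing}. Let $Q=\#\kappa(v)$. The geometric fiber over $v$ has at most one singular point, which is therefore $\kappa(v)$-rational. So the probability we want is the expected number of solutions $(x,y)\in\kappa(v)^2$ of \eqref{eqSing}.

The expected number of solutions of $F_y=0$ is $Q$: solve for $y$ if $p\neq2$, and for $a_3(v)$ if $p=2$. A given solution satisfies $F_x=0$ for exactly one of the $Q$ values of $a_4(v)$. It then satisfies the remaining equations for exactly one of the $Q^{m+1}$ values of $a_6|_{Y_v}$. The expectation is thus $Q\cdot Q^{-1}\cdot Q^{-(m+1)}$.
\end{proof}

\begin{lemma}\label{lemHigh}
The probability that some closed point of degree at least $r$ is bad tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We use the method of \cite[Lemma 2.6]{Poo}. Write $6k=e+pd$ with $c\leq e<c+p$. There are finitely many values of $e$, so we may fix one. Since $\cL^e$ is very ample, $V$ is covered by finitely many affine open sets $U$ with the following properties: $\cL|_U$ is trivial, and there are $s_0,\dots,s_m\in R_e$ such that $s_0$ has no zero on $U$ and the differentials of $z_i=s_i/s_0$, $1\leq i\leq m$, form a basis of $\Omega^1_U$. It suffices to treat the points of one such $U$. Let $\partial_1,\dots,\partial_m$ be the dual basis.

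We generate a uniformly distributed $a_6$ as
\[ a_6=f+s_0g_0^p+s_1g_1^p+\dots+s_mg_m^p,\]
where $f\in R_{6k}$ and $g_0,\dots,g_m\in R_d$ are uniform and independent. Then we have $F/s_0=\Phi-g_0^p-\sum_{i=1}^m z_ig_i^p$, where $\Phi$ does not depend on $g_0,\dots,g_m$. Derivations kill $p$-th powers, so \eqref{eqSing} is equivalent to the $m+3$ equations
\begin{gather*}
F_y=0,\qquad a_4=a_1y-3x^2-2a_2x,\\
g_1^p=\partial_1\Phi,\quad\dots,\quad g_m^p=\partial_m\Phi,\qquad g_0^p=\Phi-\sum_{i=1}^mz_ig_i^p.
\end{gather*}
For $0\leq j\leq m+2$ let $X_j\subset U\times\A^2$ be defined by the first $j+1$ of them. Call an irreducible component of $X_j$ \emph{high} if it has a closed point lying over a point of $U$ of degree at least $r$. We must show that, with probability tending to 1, the set $X_{m+2}$ has no high component.

We first bound the number of components. Fix a closed embedding of $U$ in an affine space. The algebra $R$ is finitely generated, so the elements of $R_n$ are given on $U$ by polynomials of degree $O(n)$. Each $\partial_i$ raises degrees by a bounded amount. Hence our equations have degree $O(k)$. By B\'ezout's inequality \cite[Example 12.3.1]{Ful}, the number of components of the intersection of a variety with hypersurfaces is at most the product of all their degrees. So $X_j$ has $O(k^{m+2})$ components for $j\leq m+1$, uniformly in all choices.

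Now choose $a_1,a_2,a_3$ and $f$. Then $\dim X_0\leq m+1$, unless $p=2$ and $a_1=a_3=0$, an event whose probability tends to 0. Next choose $a_4,g_1,\dots,g_m,g_0$, one at a time. At each step $X_j$ is already determined, and $X_{j+1}$ is cut out of it by equating the new section, or its $p$-th power, to a function that is already determined. Let $Z$ be a high component of $X_j$, and pick a closed point of $Z$ over a point $v$ of degree at least $r$. If $Z\subset X_{j+1}$ then the new equation holds at this point, and this leaves at most one possible value in $\kappa(v)$ for the new section. For large $k$ we have $\min(4k,d)\geq cr$, so by Lemma~\ref{lemRes} this has probability at most $q^{-r}$.

Hence, outside an event of probability $O(k^{m+2}q^{-r})=o(1)$, no high component of $X_j$ is contained in $X_{j+1}$, for any $j\leq m+1$. Every high component of $X_{j+1}$ lies in a high component of $X_j$, and so has smaller dimension. By induction the high components of $X_j$ have dimension at most $m+1-j$. In particular $X_{m+2}$ has none.
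\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Let $\cG_k$ be the set of $\ba\in\cP_k$ such that $\Delta(\ba)\neq0$ and $\dim W_\sing<m-2$. For such a tuple $E_\ba(\overline{\F_q}(V))=0$, by Corollary~\ref{corMW}. It is also minimal. Indeed, an element $u\in R\setminus\F_q$ with $u^i\mid a_i$ for all $i$ would be homogeneous, and $W$ would be singular along $\{u=x=y=0\}$, which has dimension $m-1$. So the proportion in the theorem is at least $\sum_{k\leq N}\#\cG_k/\sum_{k\leq N}\#\cP_k$, and its lower limit is at least $\liminf_k\Prob(\cG_k)$.

The condition $\Delta(\ba)\neq0$ holds with probability tending to 1. Indeed, $\Delta$ is a nonzero polynomial modulo $p$ in the $a_i$ with $i\in I$, as it contains $-64a_4^3$ if $p\neq2$ and $-27a_3^4$ if $p=2$. We evaluate it at independent uniform elements $a_i/t^{ik}$ of subsets of the field $\F_q(V)$ whose sizes tend to infinity. It remains to consider the condition on $W_\sing$.

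Suppose that $m\geq3$. If $\dim W_\sing\geq m-2$ then $\pi(W_\sing)$ has positive dimension, because $W_\sing$ has at most one point in each fiber. So there are bad points of arbitrarily large degree. Lemma~\ref{lemHigh} now gives $\Prob(\cG_k)\to1$.

Suppose that $m=2$. Then the condition is that there are no bad points. Fix an integer $\rho$. For large $k$, Lemma~\ref{lemRes} shows that each $R_{ik}$ surjects onto the sections of $\cL^{ik}$ on $\coprod_{\deg v<\rho}Y_v$, and also onto those on any single $Y_v$ with $\deg v<r$. By Lemma~\ref{lemLow}, each $v$ of degree less than $r$ is bad with probability $q^{-3\deg v}$, and these events are independent for $\deg v<\rho$. Together with Lemma~\ref{lemHigh} this gives
\[ \liminf_{k\to\infty}\Prob(\cG_k)\geq\prod_{\deg v<\rho}\left(1-q^{-3\deg v}\right)-\sum_{\deg v\geq\rho}q^{-3\deg v}.\]
Since $V$ has $O(q^{2n})$ closed points of degree $n$, the right hand side tends to $\zeta_V(3)^{-1}$ as $\rho\to\infty$.
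\end{proof}

\end{document}
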